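# Time-and-band limiting with and without bispectrality: a classification of matrix weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smooth matrix weights, of any size, whose time-and-band limiting operators commute with nondegenerate differential operators of bounded order. An irreducible weight has this property exactly when it is a classical scalar weight times a polynomial matrix whose determinant vanishes only at the endpoints of the interval. For scalar weights the property is therefore equivalent to bispectrality. For matrix weights we show that bispectrality is neither necessary nor sufficient.

## 1. Introduction

### The problem

A *weight* is a smooth function $W$ on $(a,b)$, $-\infty\le a<b\le\infty$, with finite moments, whose values are real symmetric positive definite $R\times R$ matrices. It is *irreducible* if no constant real congruence splits it into a direct sum. Operators act on column vectors from the left, which transposes the convention of [GPZ].

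Let $\mathcal P=\mathbb C[x]^R$, and let $\mathcal P_N$ be its subspace of degree at most $N$. For $a<\Omega<b$ put
$$\langle f,g\rangle=\int_a^b g^{\mathsf T}Wf\,dx,\qquad \langle f,g\rangle_\Omega=\int_a^\Omega g^{\mathsf T}Wf\,dx .$$
The time-and-band limiting operator $S=S_{N,\Omega}$ is the integral operator on $L^2((a,\Omega),W)$ given by the Christoffel–Darboux kernel. Equivalently, $Sf\in\mathcal P_N$ and $\langle Sf,g\rangle=\langle f,g\rangle_\Omega$ for all $g\in\mathcal P_N$.

For $X=\sum F_j\partial^j$ put $X^*=\sum(-\partial)^jF_j^{\mathsf T}$ and $X^\dagger=W^{-1}X^*W$.

**Definition.** A *commuting operator* for $S$ is a differential operator $T=T^\dagger$, with real smooth coefficients on $(a,\Omega)$, which maps $\mathcal P$ into $L^2((a,\Omega),W)$ and satisfies
$$\langle Tf,g\rangle_\Omega=\langle f,Tg\rangle_\Omega,\qquad TSf=STf\qquad(f,g\in\mathcal P).$$
It is *nondegenerate* if $Tf=\lambda f$ has a finite-dimensional space of smooth solutions for every $\lambda\in\mathbb C$. The weight is *prolate* if, for some $r$, every $S_{N,\Omega}$ has a nondegenerate commuting operator of order at most $r$.

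Some restriction is needed, since every weight has the useless commuting operators $W^{-1}\partial^{N+1}\chi\,\partial^{N+1}$ with $\chi\in C_c^\infty(a,\Omega)$. For fixed $r$ and large $N$, nondegeneracy follows from the usual requirement that $T$ have simple spectrum on $\mathcal P_N$ (Remark 2).

The weight is *bispectral* if some nonscalar differential operator preserves every $\mathcal P_n\ominus\mathcal P_{n-1}$. This says that the matrix orthogonal polynomials are its eigenfunctions.

### Previous results

Commuting operators were discovered in the Fourier setting by Slepian, Landau and Pollak [SP], and the bispectral problem [DG] arose from the attempt to explain them. Grünbaum [G] proved that the Jacobi, Laguerre and Hermite weights are prolate. Perline [P] found an algebraic construction, developed further in [GVZ].

Grünbaum, Pacharoni and Zurrián [GPZ] extended that construction to bispectral matrix weights satisfying an additional identity; see also [E]. They gave computational evidence that one particular bispectral weight has no nonscalar commuting operator of order two.

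The strongest general result I know is that of Casper, Grünbaum, Yakimov and Zurrián [CGYZ], which builds on [CY1]. It gives commuting operators of positive order for self-adjoint bispectral Darboux transforms of a classical family, under a genericity assumption.

Bispectral weights have been classified in the scalar case by Castillo and Shapiro [CS], and in the matrix case, under a fullness hypothesis, by Casper and Yakimov [CY2].

All these commutation theorems give sufficient conditions and start from bispectrality. There are converse results for convolution kernels and second-order operators [GH]. I know of no characterization of prolate weights, even for $R=1$.

### New results

Let $s\in\{0,1,2\}$ be the number of infinite endpoints of $(a,b)$. Let $\Sigma_0\subset\mathbb P^1$ consist of $\Omega$, $\infty$ and the finite endpoints, so that $|\Sigma_0|=4-s$. Put
$$\rho=\prod_{c\in\Sigma_0\setminus\{\infty\}}(x-c).$$

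We say that $W$ is *of classical type* if a constant congruence takes it to $\bigoplus_i w_iH_i$, where:

* $w_i=(x-a)^{\alpha_i}(b-x)^{\beta_i}e^{q_i(x)}$, with the factors for infinite endpoints omitted and $q_i$ a real polynomial of degree $s$ (a constant if $s=0$);
* $H_i$ is a polynomial matrix, and $\det H_i$ has no complex zeros other than $a$ and $b$.

**Theorem A.** *The following are equivalent.*

1. *$W$ is prolate.*
2. *$W$ is of classical type.*
3. *There is $r$ such that every $S_{N,\Omega}$ has a commuting operator with polynomial coefficients of the form $\rho^\ell I\,\partial^{2\ell}+(\text{lower order})$, where $2\le2\ell\le r$.*

*If $W$ is real analytic, then (2) already follows from one nondegenerate commuting operator of order at most $r$, for one $\Omega$ and one $N\ge N_0(W,r)$.*

In particular, a scalar weight is prolate if and only if it is a Jacobi, Laguerre or Hermite weight, up to an affine change of variable. By [CS], these are also the only scalar densities that are bispectral of any order. So for $R=1$ the two properties coincide. For $R=2$ they are independent.

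**Theorem B.**

1. *The weight $\begin{pmatrix}1&x\\x&1+x^2\end{pmatrix}$ on $(-1,1)$ is not bispectral. Nevertheless, every $S_{N,\Omega}$ has a nondegenerate commuting operator of order two, given in (7).*
2. *For the bispectral weight $e^{-x^2-2x}\begin{pmatrix}e^{4x}+x^2&x\\x&1\end{pmatrix}$ on $\mathbb R$, and for all $N$ and $\Omega$, every commuting operator of order at most $N$ is a constant multiple of the identity.*

Part 2 proves, for $N\ge2$, the nonexistence conjectured in [GPZ, §4.5]. The next theorem says when bispectrality does suffice.

**Theorem C.** *Let $W$ be irreducible. Suppose that some real nondegenerate $D=D^\dagger$ is symmetric on $\mathcal P$ for $\langle\,,\rangle$ and preserves every $\mathcal P_n$. Then $W$ is prolate if and only if it is a scalar function times a rational matrix.*

Necessity in Theorem A comes from an index count on $\mathbb P^1$ in which every inequality is forced to be an equality. For sufficiency we construct a formal pseudodifferential operator satisfying all the local conditions, and then combine the differential parts of its powers. We do not treat measures with atoms, minimal orders, or simplicity of the spectrum.

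## 2. Preliminaries

The first lemma expresses Perline's idea of making $T$ compatible with each limiting operation separately.

**Lemma 1.** *(i) A real $T=T^\dagger$ with polynomial coefficients, which preserves $\mathcal P_N$ and is symmetric on $\mathcal P$ for both forms, is a commuting operator.*

*(ii) A commuting operator of order at most $r\le N$ has polynomial coefficients, preserves $\mathcal P_N$, is symmetric on $\mathcal P_N$ for $\langle\,,\rangle$, and raises degrees by at most $r$.*

*Proof.* The operator $S$ has range $\mathcal P_N$ and is invertible on $\mathcal P_N$. Hence a commuting operator preserves $\mathcal P_N$. In both (i) and (ii),
$$\langle STf,g\rangle=\langle Tf,g\rangle_\Omega=\langle f,Tg\rangle_\Omega=\langle Sf,Tg\rangle\qquad(f\in\mathcal P,\ g\in\mathcal P_N).$$
So $ST=TS$ is equivalent to symmetry on $\mathcal P_N$ for $\langle\,,\rangle$.

In (ii), applying $T$ to $x^jv$ for $j\le r$ and $v\in\mathbb C^R$ shows that its coefficients are polynomials. Write $T(x^nv)=\sum_jx^{n+j}\chi_j(n)v$, with $\deg\chi_j\le r$. If $j>r$, then $\chi_j$ vanishes at $N-r,\dots,N$, so $\chi_j=0$. ∎

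We use Picard–Vessiot theory [PS, Ch. 1] and the following standard facts. At $c\in\mathbb P^1$ let $z=x-c$ or $z=1/x$, and put $K_c=\mathbb C((z))$.

**Normal form** [J]. A full-rank $X\in M_R(\mathbb C(x)[\partial])$ can be written $U\operatorname{diag}(1,\dots,1,p)V$, with $U,V$ invertible and $p$ a scalar operator of some order $n\ge0$. This transfers the facts below from $p$ to $X$. If $X$ does not have full rank, it annihilates a nonzero column of differential operators, so its solution space is infinite-dimensional.

**Concomitant.** There is a bilinear differential expression $\{f,\varphi\}$ with $\{f,\varphi\}'=\varphi^{\mathsf T}Xf-(X^*\varphi)^{\mathsf T}f$. It pairs the $n$-dimensional local solution spaces of $X$ and $X^*$ perfectly, for both analytic and formal solutions.

**Local theory** [PS, Chs. 3, 7]. Let $\mathcal U_c$ be the universal ring generated over $K_c$ by $z^\alpha$, $\log z$ and $e^q$, where $q\in z^{-1/m}\mathbb C[z^{-1/m}]$.

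* $X$ has a basis of solutions $e^{q_j}u_j$ over $\mathcal U_c$, with $u_j$ free of exponentials. We call the $q_j$ its *exponents*.
* The exponents are permuted when the branch of $z^{1/m}$ is changed. Those of $X^*$ are the $-q_j$.
* The *irregularity* is $i_c=\sum_j\deg q_j$, where degrees are taken in $1/z$ and $\deg0=0$. If $i_c=0$, then $c$ is at worst a regular singularity, and all formal solutions converge.
* Every formal solution $e^qu$ is the asymptotic expansion of a true solution in a sector around any given ray.

**Index** [D, II.6.21], [M]. The index of $X$ on $K_c^R$ is zero. Let $\Sigma\ni\infty$ be a sufficiently large finite set, and let $\mathcal O_\Sigma$ be the ring of rational functions with poles in $\Sigma$. Then
$$\operatorname{ind}(X\mid\mathcal O_\Sigma^R)=n(2-|\Sigma|)-\sum_{c\in\Sigma}i_c. \tag{1}$$

**Remark 2.** Let $T$ be as in Lemma 1(ii), and suppose $T-\lambda$ does not have full rank. Then $(T-\lambda)U=0$ amounts to at most $R-1$ equations for a column $U$ over $\mathbb C[x][\partial]$. A dimension count gives a solution $U\neq0$ of total degree at most some $m=m(R,r)$. Applying $U$ to scalar polynomials shows that $\lambda$ has multiplicity at least $N+1-2m$ on $\mathcal P_N$. So simple spectrum implies nondegeneracy for large $N$.

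## 3. Prolate weights are of classical type

Fix $r$. In this section "$N$ large" means larger than a bound depending only on $W$ and $r$.

The operators with polynomial coefficients, of order at most $r$, that raise degrees by at most $r$ form a finite-dimensional space. The subspace of those symmetric on $\mathcal P_N$ decreases with $N$. The subspace of those with $T^\dagger=T$ on $(a,\Omega)$ decreases with $\Omega$. Both families stabilize.

Take $N$ large and $\Omega$ close to $b$; if $W$ is analytic, any $\Omega$ will do. By Lemma 1, a nondegenerate commuting operator $T$ of order at most $r$ then satisfies $T^\dagger=T$ on all of $(a,b)$ and is symmetric on $\mathcal P$ for both forms. Its coefficients have degree at most $2r$. Fix such a $T$, and let $\{\,,\}$ be its concomitant.

### 3.1. A differential equation for the weight

**Lemma 3.** *There is $A\in M_R(\mathbb R(x))$, which can be chosen to depend only on $W$, with*
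$$W'=WA+A^{\mathsf T}W. \tag{2}$$

*Proof.* Let $\mathfrak F$ be the algebra of all $X$ such that both $X$ and $X^\dagger$ lie in $M_R(\mathbb R(x)[\partial])$. This is a localized version of the Fourier algebra of [CY2]. Let $J_j$ be the set of coefficients of $\partial^j$ in elements of $\mathfrak F$ of order at most $j$. Taking commutators with $x$ gives $J_0\supset J_1\supset\cdots$, and $J_1$ is an ideal of $J_0$.

The finite-dimensional $\mathbb R(x)$-algebra $J_0$ is semisimple. Indeed, if $X$ lies in its radical, then $X^\dagger X$ is nilpotent, so $X=0$ by positivity. Hence $J_1=eJ_0$ for a central idempotent $e$.

Choose $\delta=e\delta e\in\mathfrak F$ of the form $e\partial+(\text{order }0)$. By induction on the order, every element of $\mathfrak F$ has the form $\sum F_j\delta^j$ with $F_j\in J_0$. So $T$ commutes with $e$, and $T(1-e)$ has order zero.

Suppose $e\ne1$. For large $N$, the $T$-invariant space $\mathcal P_N\cap\ker e$ is nonzero, so it contains an eigenvector $f$. Then $uf$ is an eigenvector with the same eigenvalue for every scalar function $u$. This contradicts nondegeneracy.

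Thus $e=1$. Write $(\delta-\delta^\dagger)/2=\partial+A$. The identity $(\partial+A)^\dagger=-(\partial+A)$ is (2). ∎

Away from the poles of $A$ we can now write $W=Y^{\mathsf T}Y$ with $Y'=YA$. Let $\mathcal L$ be the Picard–Vessiot ring of this system over $\mathbb C(x)$, realized by germs at a regular point of $(a,b)$.

A *copy* of $W$ is its image under a differential $\mathbb C(x)$-embedding of $\mathcal L$ into $\mathcal U_\infty$ (a *formal copy*) or into a ring of holomorphic germs (an *analytic copy*). Every copy $V$ is symmetric and invertible, solves (2), and satisfies $VT=T^*V$. Hence $\{f,Vg\}$ is a nondegenerate form on the solutions of $T-\lambda$.

**Lemma 4.** *(i) Every exponent occurring in a formal copy of $W$ has degree at least $s$.*

*(ii) If $c\in\Sigma_0$ is finite and $f,g$ are smooth up to $c$, then $\{f,Wg\}\to0$ at $c$.*

*Proof.* (i) Since $W=Y^{\mathsf T}Y$ has finite moments, every solution of $y'=yA$ satisfies $\int|x|^m|y|^2dx<\infty$ near an infinite endpoint, for all $m$. So every exponent $q$ of this system has $\operatorname{Re}q\to-\infty$ there, on every branch. Averaging over the branches gives the same conclusion for the polynomial part of $q$.

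An exponent in a formal copy is a sum of two such $q$. Its polynomial part therefore has real part tending to $-\infty$ at each infinite endpoint, which forces degree at least $s$.

(ii) The derivative of $\{f,Wg\}$ is integrable, so the limit exists. By (2), the coefficients of $\{f,Wg\}$ are linear combinations of entries of $W$ with rational coefficients. If $f$ or $g$ vanishes to high order at $c$, then $\{f,Wg\}/(x-c)$ is integrable and the limit is zero. So the limit depends only on finite jets at $c$. At an infinite endpoint the limit is zero for polynomials, because $\{f,Wg\}$ is integrable there.

Symmetry of $T$ for both forms says that, for polynomials, the limits at $a$, $\Omega$ and $b$ are equal. Jets at distinct points can be prescribed independently, so all the limits vanish. ∎

### 3.2. The index count

For finite $c$ put $L_c=\mathbb C[[z]]^R$ and $T_c=T$.

By Lemma 1, $T$ preserves $\Lambda=x^N\mathbb C[[1/x]]^R$. The residue pairing identifies the linear dual of $K_\infty^R/\Lambda$ with
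$$L_\infty=x^{-N-2}\mathbb C[[1/x]]^R,$$
and the transpose of $T$ with $T_\infty:=T^*$.

Fix $\lambda\in\mathbb C$, and let $n$ and $i_c$ refer to $T-\lambda$. Let $\mathcal S_c=\mathcal S_c(\lambda)$ be the kernel of $T_c-\lambda$ on $L_c$, and let $k_c$ be the dimension of its cokernel.

**Proposition 5.** *For every $\lambda$:*

* *(a) $k_c=0$ for all $c\in\mathbb P^1$;*
* *(b) $\dim\mathcal S_c=n/2$ for $c\in\Sigma_0$, and $\dim\mathcal S_c=n$ otherwise;*
* *(c) $i_c=0$ for finite $c$, and all exponents at $\infty$ have degree at most $s$.*

*Proof.* Partial fractions give an exact sequence, compatible with $T$:
$$0\to\mathcal P_N\to\mathcal O_\Sigma^R\to K_\infty^R/\Lambda\ \oplus\bigoplus_{c\in\Sigma\setminus\{\infty\}}K_c^R/L_c\to0 .$$
The index of $T-\lambda$ on $\mathcal P_N$ is zero. So $T-\lambda$ has finite-dimensional kernel and cokernel on each summand on the right, and these indices add up to (1).

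The index on the summand at $c$ is $k_c-\dim\mathcal S_c$. At $\infty$ this follows by duality, and at finite $c$ from the vanishing of the index on $K_c^R$. Therefore
$$\sum_{c\in\Sigma}\big(n-\dim\mathcal S_c+k_c+i_c\big)=2n. \tag{3}$$
Here $\Sigma$ may be enlarged at will, and always $\dim\mathcal S_c\le n$. We make three estimates.

*Finite points of $\Sigma_0$.* Lift a basis of $\mathcal S_c$ to true solutions on a one-sided neighbourhood of $c$ in $(a,b)$. They are smooth up to $c$. By Lemma 4(ii), they span an isotropic subspace for $\{f,Wg\}$. Hence $\dim\mathcal S_c\le n/2$.

*The point $\infty$.* The inverses of formal copies $V$ solve the fixed linear system $Z'=-AZ-ZA^{\mathsf T}$. So there is $m$, depending only on $W$, such that their exponential-free terms $x^\alpha(\log x)^j$ have $\operatorname{Re}\alpha\le m$.

For $\varphi,\psi\in\mathcal S_\infty$, the expression $\{V^{-1}\varphi,\psi\}$ is a constant. Its exponential-free terms have $\operatorname{Re}\alpha\le m+2r-2N-4$, which is negative for large $N$. Thus
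$$\{V^{-1}\mathcal S_\infty,\mathcal S_\infty\}=0\quad\text{for every formal copy }V, \tag{4}$$
and $\dim\mathcal S_\infty\le n/2$.

*Irregularity at $\infty$.* By Lemma 4(i), the formal solutions whose exponents have degree less than $s$ span an isotropic subspace for $\{f,Vg\}$. So at least $n/2$ exponents have degree at least $s$, and $i_\infty\ge sn/2$.

These estimates already contribute $(4-s)n/2+sn/2=2n$ to (3). So all of them are equalities and all other terms vanish. This gives (a)–(c). ∎

**Lemma 6.** *Let $c\in\mathbb P^1$.*

*(i) $L_c$ has no proper $T_c$-invariant subspace of finite codimension. In particular, for finite $c$, a matrix $G\in M_R(K_c)$ commuting with $T$ has no pole.*

*(ii) There is a matrix $\Phi_c$ whose columns lie in $\bigcup_\lambda\mathcal S_c(\lambda)$ and form a $\mathbb C[[z]]$-basis of $L_c$. It converges if $c$ is finite or if $s=0$.*

*Proof.* (i) By Proposition 5(a), every $T_c-\lambda$ is surjective on a finite-dimensional quotient, so that quotient is zero. For the second assertion consider $\{f\in L_c:Gf\in L_c\}$.

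(ii) We use the countable-dimension argument of Amitsur and Dixmier. The continuous dual $L'$ of $L_c$ has countable dimension, and $L_c$ is its full linear dual. By Proposition 5(a), $L'$ is a torsion-free module over $\mathbb C[T']$, where $T'$ is the transpose of $T_c$.

Suppose $0\ne\theta\in L'$ annihilates every $\mathcal S_c(\lambda)$. Then $\theta=(T'-\lambda)\theta_\lambda$ for each $\lambda$. By torsion-freeness, the uncountably many $\theta_\lambda$ are linearly independent, which is impossible. So the spaces $\mathcal S_c(\lambda)$ together span $L_c/zL_c$. Convergence follows from Proposition 5(c). ∎

### 3.3. Analytic continuation

**Lemma 7.** *$W$ is real analytic on $(a,b)$. Every analytic copy $V$ continues along every path in $\mathbb C\setminus\{a,b\}$ as an invertible holomorphic matrix. It has moderate growth at the finite endpoints.*

*Proof.* For finite $c$, each column of $V\Phi_c$ solves an equation $(T^*-\lambda)\varphi=0$ with at worst a regular singularity at $c$. This gives the moderate growth.

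If $c\in(a,b)$, the columns of $W\Phi_c$ are smooth solutions of such equations. Their Taylor series converge, and no nonzero solution is flat at a regular singularity. So $W$ is analytic at $c$.

By (2), it remains to continue $V$ through a pole $c\ne a,b$ of $A$.

*Case $c\ne\Omega$.* By Proposition 5(b), all solutions of $T-\lambda$ are holomorphic at $c$. By duality, those of $T^*-\lambda$ are single-valued, hence meromorphic. So $V$ is meromorphic at $c$.

The lattice $V^{-1}L_c$ is $T$-invariant, so it contains $L_c$ by Lemma 6(i). If it were larger, it would contain some $f\notin L_c$ with $(T-\lambda)f\in L_c$ for some $\lambda$. By Proposition 5(a), subtracting an element of $L_c$ would turn $f$ into a solution outside $L_c$. This contradicts Proposition 5(b). Hence $V$ is holomorphic and invertible at $c$.

*Case $c=\Omega$.* Since $W$ is holomorphic at $\Omega$, the local monodromy $M$ of $T-\lambda$ preserves $\{f,Wg\}$. It fixes pointwise the isotropic subspace $\mathcal S_\Omega$, which has dimension $n/2$. So $(M-1)^2=0$, and every solution has the form $f_0+f_1\log z$ with $f_0,f_1$ meromorphic.

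Let $G$ be any matrix function commuting with $T$ on a small interval to the right of $\Omega$. Applying it to $\Phi_\Omega$ shows that $G=G_0+G_1\log z$ with $G_0,G_1$ meromorphic. The matrix $\overline G^{\dagger}G$ also commutes with $T$, so its coefficient of $\log^2z$, namely $\overline G_1^{\dagger}G_1$, vanishes. Positivity gives $G_1=0$, and then $G$ is holomorphic by Lemma 6(i). Apply this to $W^{-1}V$ and to its inverse. ∎

### 3.4. Splitting the weight

For $\gamma$ in the differential Galois group of $\mathcal L$, put $G_\gamma=W^{-1}\gamma(W)$. This matrix commutes with $T$.

**Lemma 8.** *If $s\ge1$, every $G_\gamma$ is constant. If $s=0$, then $G_\gamma$ is constant when $\gamma$ is the monodromy along a loop that follows $(a,b)$ and circles $a$ or $b$.*

*Proof.* We first show that all branches of $G_\gamma$ are holomorphic at $\infty$. Take any differential $\mathbb C(x)$-embedding $\iota:\mathcal L\to\mathcal U_\infty$, and put $V_1=\iota W$ and $V_2=\iota\gamma W$. By (4) and Proposition 5(b), both $V_1^{-1}\mathcal S_\infty$ and $V_2^{-1}\mathcal S_\infty$ equal the annihilator of $\mathcal S_\infty$. So $V_2V_1^{-1}$ preserves every $\mathcal S_\infty(\lambda)$, and hence preserves $L_\infty$ by Lemma 6(ii). Its transpose $\iota G_\gamma$ therefore has entries in $\mathbb C[[1/x]]$.

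Since $\iota$ was arbitrary, the same holds for all Galois conjugates of $G_\gamma$. The conjugates of an entry span the solution space of its minimal linear differential equation over $\mathbb C(x)$. That equation thus has a basis of power series solutions at $\infty$. Its irregularity is zero, so these series converge. This proves the claim.

Next, a single-valued $G_\gamma$ is constant. Indeed, at a finite endpoint $c$ the columns of $G_\gamma\Phi_c$ are single-valued solutions of regular singular equations. So $G_\gamma$ is meromorphic at $c$, and holomorphic by Lemma 6(i). Liouville's theorem applies.

If $s\ge1$, the complement of the finite endpoints in $\mathbb P^1$ is simply connected, and we are done.

Let $s=0$, and let $\gamma$ be the monodromy around $a$. The space $\mathcal S_a$ is isotropic for $W$, and by continuation also for $\gamma W$. Thus $W\mathcal S_a$ and $\gamma(W)\mathcal S_a$ both equal the annihilator of $\mathcal S_a$, and $G_\gamma$ preserves each $\mathcal S_a(\lambda)$. By Lemma 6(ii), $G_\gamma$ is holomorphic at $a$. The loop generates $\pi_1(\mathbb P^1\setminus\{a,b\})$, so $G_\gamma$ is single-valued. The argument at $b$ is the same. ∎

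**Proof of (1)⇒(2) and of the last assertion of Theorem A.** After a constant congruence, $W=\bigoplus W_i$ with each $W_i$ irreducible. For $\gamma$ as in Lemma 8, $G_\gamma$ is block diagonal with constant blocks $G_i$, and $W_iG_i$ is symmetric. The real and imaginary parts of $G_i$ are therefore self-adjoint for every $W_i(x)$. Their eigenspaces split $W_i$, so they are scalar. Hence $\gamma(W_i)\in\mathbb C W_i$.

It follows that $W_i=w_iH_i$ with $H_i$ and $w_i'/w_i$ rational, where $w_i$ is a diagonal entry of $W_i$. For $s\ge1$ this is the Galois correspondence. For $s=0$, some $(x-a)^{-\alpha}(b-x)^{-\beta}W_i$ is single-valued. It is meromorphic at $a$ and $b$ by Lemma 7. Its inverse is meromorphic at $\infty$, because the columns of $W^{-1}\Phi_\infty$ solve regular singular equations. So it is rational.

By Lemma 7, $w_i$ is a polynomial times $(x-a)^{\alpha_i}(b-x)^{\beta_i}e^{q_i}$, with $q_i$ a polynomial. After moving rational factors between $w_i$ and $H_i$, the same lemma shows that $H_i$ is polynomial and invertible away from $a$ and $b$.

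Finiteness of the moments gives $\deg q_i\ge s$. For a formal copy $V$, the columns of $V^{-1}\Phi_\infty$ are solutions of equations $Tf=\lambda f$, and one of them involves $e^{-q_i}$. So $\deg q_i\le s$ by Proposition 5(c). ∎

**Proof of Theorem C.** Necessity follows from Theorem A. Conversely, let $W=wH$ with $H$ rational, and run §§3.1–3.3 with $T=D$ and without the point $\Omega$.

Lemmas 3 and 4 hold unchanged, and (3) holds for every $N$. For a given $\lambda$, choose $N$ so large that $\mathcal S_\infty=0$. Then $\infty$ contributes at least $n+sn/2$ to (3), and the finite endpoints contribute at least $(2-s)n/2$. These add up to $2n$, so we again have equality throughout. This gives Proposition 5(c), and it gives Proposition 5(a),(b) and Lemma 6 at all finite points. Hence Lemma 7 holds.

By (2), $w'/w$ is rational. As above, we may take $w=(x-a)^\alpha(b-x)^\beta e^q$ with $\deg q\ge s$, and $H$ polynomial and invertible away from $a,b$. If $f\in\mathcal P_0$ is an eigenvector of $D$, then $Wf$ solves $D^*\varphi=\lambda\varphi$, so $\deg q\le s$. Thus $W$ is of classical type, and it is prolate by the next section. ∎

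## 4. Weights of classical type are prolate

The implication (3)⇒(1) is clear, so we prove (2)⇒(3). It suffices to treat one block $W=wH$, since suitable powers of the operators for different blocks have the same leading term.

In this section scalars are real. We write $O$ for the ring of convergent power series in $z$ and $K=O[1/z]$. Put $\mathcal O=\mathbb R[x,1/\rho]$. Since $H\in GL_R(\mathcal O)$ and $w'/w\in\mathcal O$, the algebra $M_R(\mathcal O[\partial])$ is stable under $\dagger$.

### 4.1. Local algebras

Let $c\in\Sigma_0$, with local coordinate $z=x-a$, $b-x$, $x-\Omega$ or $1/x$. Diagonalizing a symmetric form over $O$ gives
$$H=\Theta^{\mathsf T}\operatorname{diag}(\pm z^{m_i})\,\Theta,\qquad\Theta\in GL_R(O).$$
At $\Omega$ all $m_i$ are zero. Let $\mu=1+\max_{c,i,j}|m_i-m_j|$, which is independent of $N$ and $\Omega$.

Replace $f$ by $\Theta f$ at finite $c$, and by $x^{-N}\Theta f$ at $\infty$. Then $\dagger$ becomes the adjoint for $\operatorname{diag}(\pm\omega_{m_i})\,dz$, where
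$$\omega_m=z^mw\quad(c\ne\infty),\qquad \omega_m=z^{m-2N-2}w\quad(c=\infty).$$
Put $\kappa=1$ at finite $c$ and $\kappa=s+1$ at $\infty$. Then $\tau_m=\omega_m^{-1}\,d\omega_{m+\kappa}/dz$ lies in $O$.

Regard a scalar operator $X$ as an arrow $m\to m'$, with adjoint $\omega_m^{-1}X^*\omega_{m'}$. We use the four arrows
$$u=1:\ m\to m+1,\qquad u^\dagger=z:\ m+1\to m,$$
$$d=\partial_z:\ m\to m+\kappa,\qquad d^\dagger=-(z^\kappa\partial_z+\tau_m):\ m+\kappa\to m.$$
Let $B_c$ consist of the matrices whose $(i,j)$ entry is a sum of compositions $m_j\to m_i$ of these arrows and of multiplications by $O$. It is a $\dagger$-stable algebra of operators with coefficients in $O$. We write $\xi$ and $\xi_z$ for the symbols of $\partial$ and $\partial_z$.

**Lemma 9.** *For $k\ge0$, the $(i,j)$ entry of the symbol space $\operatorname{gr}_kB_c$ is spanned over $O$ by the $z^v\xi_z^k$ with $v\ge0$, $v+\nu\ge0$ and*
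$$\lfloor v/\kappa\rfloor+\lfloor(v+\nu)/\kappa\rfloor\ge k,\qquad\text{where }\nu=m_i-m_j. \tag{5}$$
*For finite $c$, elements of $B_c$ can be integrated by parts, on functions smooth up to $c$, with no boundary term at $c$.*

*Proof.* Direct computation gives
$$uu^\dagger=u^\dagger u=z,\qquad du=ud,\qquad du^\dagger-u^\dagger d=u^{\kappa-1},\qquad [d,f]=f'u^\kappa\quad(f\in O),$$
$$dd^\dagger-d^\dagger d\in O,\qquad (u^\dagger)^\kappa d+d^\dagger u^\kappa=-\tau_m\in O.$$
By these relations and their adjoints, each entry is spanned over $O$ by the monomials $(d^\dagger)^{l}(u^\dagger)^{p'}u^pd^{\,k-l}$. Such a monomial has symbol $\pm z^v\xi_z^k$, where
$$v=\kappa l+p',\qquad v+\nu=\kappa(k-l)+p.$$
The values of $v$ that occur are exactly those stated.

By the last relation, monomials with the same $k,\nu,v$ agree up to sign, modulo monomials with smaller $k$. So for each $k$ one monomial, with the least $v$, suffices as a generator. These generators have distinct orders, so no further symbols arise by cancellation.

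The monomials pass only through indices $m\ge\min(m_i,m_j)$. At finite $c$ the corresponding $\omega_m$ are integrable, since $W$ is. Hence $\omega_{m+1}\to0$ at $c$, and neither $d$ nor $d^\dagger$ produces a boundary term. ∎

Put $t=\rho\,\xi^2$. At every $c\in\Sigma_0$, it is a unit of $O$ times $z^\kappa\xi_z^2$. The element $\Delta=\operatorname{diag}(d^\dagger d)=\Delta^\dagger$ of $B_c$ has scalar symbol $-z^\kappa\xi_z^2$.

Let $\widehat B_c$ be the closure of $\bigcup_j\Delta^{-j}B_c$ in the algebra $M_R(K((\partial_z^{-1})))$ of formal pseudodifferential operators. It is a $\dagger$-stable algebra, by the identity
$$X\Delta^{-1}=\sum_{j\ge0}\Delta^{-j-1}\operatorname{ad}_\Delta^j(X).$$
The series converges because $\operatorname{ad}_\Delta$ raises orders by at most one. Lemma 9 now has three consequences.

* For every $k\in\mathbb Z$, the space $\operatorname{gr}_k\widehat B_c$ is described by (5) alone.
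* For $k\ge\mu$ we have $\operatorname{gr}_kB_c=\operatorname{gr}_k\widehat B_c$.
* For $k\ge0$ we have $\operatorname{gr}_kB_c\supset z^{\kappa k+\mu}M_R(O)\,\xi_z^k$.

### 4.2. Global symbols

Put
$$\mathbf P=M_R(\mathcal O((\partial^{-1}))),\qquad \mathbf Q=\prod_{c\in\Sigma_0}\widehat B_c,\qquad \mathbf M=\prod_{c\in\Sigma_0}M_R(K((\partial_z^{-1}))).$$
Both $\mathbf P$ and $\mathbf Q$ embed in $\mathbf M$. Consider the complex
$$\mathbf P\times\mathbf Q\to\mathbf M,\qquad(P,Q)\mapsto P-Q, \tag{6}$$
filtered by order. Let $E^0$ and $E^1$ be the kernel and cokernel of the associated graded map.

Call an algebra *split Euclidean* if it consists of all endomorphisms of a Euclidean space that preserve each summand of a given orthogonal decomposition, with $\dagger$ the transpose.

**Lemma 10.** *There is a split Euclidean algebra $\mathfrak g$ with $E^0=\mathfrak g[t^{\pm1}]$. Moreover, $E^1=\mathfrak g[t^{\pm1}]\varepsilon$ is free of rank one, where $\varepsilon$ has order $-1$, commutes with $E^0$, and satisfies $\varepsilon^\dagger=-\varepsilon$.*

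*Proof.* **Order zero.** Let $\mathfrak g$ be the order-zero part of $E^0$. Let $C$ be the curve obtained by adjoining $\sqrt{x-a}$ and $\sqrt{b-x}$, for the finite endpoints only. It is a real projective line with real points above $(a,b)$, and its covering group is $\Gamma=(\mathbb Z/2)^{2-s}$.

The cover has ramification index two above the finite endpoints, and also above $\infty$ if $s<2$. If $s=2$, the $m_i$ at $\infty$ are even, because $H>0$ on $\mathbb R$. So the columns of $\Theta^{-1}\operatorname{diag}(z^{-m_i/2})$ above $\Sigma_0$, together with the standard frame elsewhere, define a real $\Gamma$-equivariant vector bundle $\mathcal E$ on $C$. The form $H$ is regular and nondegenerate everywhere on $\mathcal E$.

For a real global section $f$, the function $f^{\mathsf T}Hf$ is constant. By positivity above $(a,b)$, a section that vanishes somewhere is zero. Now $\mathcal E$ is a sum of line bundles by Grothendieck's theorem, and we have shown that none has positive degree. Being self-dual, $\mathcal E$ is trivial. Its sections form a Euclidean space, on which $\Gamma$ acts by commuting orthogonal involutions.

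In the chosen frame, an entry $z^v$ becomes $z^{v+\nu/2}$. For $k=0$, condition (5) says
$$2v+\nu>0,\qquad\text{or}\qquad 2v+\nu=0\ \text{ and }\ 2\kappa\mid\nu.$$
Here we use that $\kappa\le3$, and that $\nu$ is even when $\kappa=3$. Thus an order-zero symbol must be regular on $\mathcal E$, and its value above $c$ must preserve the grading of the frame by $m_i\bmod2\kappa$.

The latter condition is automatic when $\kappa=1$. When $\kappa>1$, it concerns an orthogonal, $\Gamma$-stable decomposition of the fibre at the unique point above $\infty$, which is real. So $\mathfrak g$ consists of the constant matrices that commute with $\Gamma$ and preserve this decomposition. It is split Euclidean.

**Other orders.** Multiplication by $t$ is an isomorphism on all symbol spaces. If $X\in E^0$ has order one, then $X^\dagger X/t\in\mathfrak g$ vanishes at $\Omega$ by (5). So it is zero, and $X=0$ by positivity. Hence $E^0=\mathfrak g[t^{\pm1}]$.

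**The cokernel.** Pair $F\xi^k$ with $G\xi^{-1-k}$ by $\operatorname{Res}_c\operatorname{tr}(FG)\,dx$. Since $\lfloor(-1-v)/\kappa\rfloor=-1-\lfloor v/\kappa\rfloor$, condition (5) holds for $(k,v,\nu)$ exactly when it fails for $(-1-k,-1-v,-\nu)$. So $\operatorname{gr}_k\widehat B_c$ and $\operatorname{gr}_{-1-k}\widehat B_c$ are each other's annihilators.

By Serre duality on $\mathbb P^1$, the sum of residues identifies the order-$k$ part of $E^1$ with the dual of the order-$(-1-k)$ part of $E^0$. Let $\varepsilon$ correspond to the trace on $\mathfrak g$. The trace form is symmetric and nondegenerate, so $\varepsilon$ commutes with $E^0$ and generates $E^1$ freely. Applying $\dagger$ to both arguments multiplies the pairing by $(-1)^{k+(-1-k)}=-1$. Hence $\varepsilon^\dagger=-\varepsilon$. ∎

### 4.3. The symbol $t$ is unobstructed

Self-adjointness produces the surplus in the dimension counts of [CY1, CGYZ]. Here it removes an obstruction.

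**Lemma 11.** *For every $h$ there are $P\in\mathbf P$ and $Q\in\mathbf Q$, both with principal symbol $t$, such that $P-Q$ has order at most $2-h$.*

*Proof.* Let $(P,Q)$ act on $\mathbf M$ by $P$ on the left and by $Q$ on the right. The identity
$$PP'-QQ'=P(P'-Q')+(P-Q)Q'$$
makes (6) a filtered differential graded algebra. Its spectral sequence has first page $E^0\oplus E^1$. The differential $d_h$ on page $h$ is a derivation, lowers orders by $h$, and commutes with $\dagger$. We must show that $d_ht=0$ for every $h$.

Suppose inductively that page $h$ has the form in Lemma 10, with a split Euclidean algebra $\mathfrak g_h$. If $h$ is even, then $d_h=0$ by parity. So let $h$ be odd.

Applying $d_h$ to $tX=Xt$ shows that $d_ht=\zeta t^j\varepsilon$ with $\zeta$ central in $\mathfrak g_h$. Central elements of a split Euclidean algebra are symmetric, so $(d_ht)^\dagger=-d_ht$. But $t^\dagger=t$, so $d_ht=0$.

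Derivations of a semisimple real algebra are inner. Hence $d_hX=[y,X]t^{j-1}\varepsilon$ for some $y\in\mathfrak g_h$ and all $X\in\mathfrak g_h$. Compatibility with $\dagger$ says that $y-y^\dagger$ is central, so $y=y^\dagger$.

The centralizer $\mathfrak g_{h+1}$ of $y$ in $\mathfrak g_h$ is therefore split Euclidean, and $\mathfrak g_h=\mathfrak g_{h+1}\oplus[y,\mathfrak g_h]$. So page $h+1$ again has the required form. ∎

### 4.4. Passing to a differential operator

Consider tuples, indexed by $\Sigma_0$, of local differential operators of order less than $\mu$. Let $\mathcal Z$ be their quotient by the operators of order less than $\mu$ in $M_R(\mathcal O[\partial])$ and in $\prod B_c$.

By partial fractions and the third consequence of Lemma 9, order $k$ contributes at most $R^2\sum_c(\kappa k+\mu)$ to $\dim\mathcal Z$. Since $\sum_c\kappa=4$, we get
$$\dim\mathcal Z\le C_0:=8R^2\mu^2 .$$

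Choose $P,Q$ as in Lemma 11, with $h>2(\mu+C_0)$. For $\mu\le\ell\le\mu+C_0$, the difference $P^\ell-Q^\ell$ then has negative order. Let $P_\ell$ be the differential part of $P^\ell$. Since $B_c$ and $\widehat B_c$ have the same symbols in orders at least $\mu$, there is $Q_\ell\in\prod B_c$ such that $Q^\ell-Q_\ell$ has order less than $\mu$.

The $C_0+1$ differences $P_\ell-Q_\ell$ have order less than $\mu$, and their classes in $\mathcal Z$ are linearly dependent. So a nontrivial combination of the $P_\ell$, corrected by an operator of order less than $\mu$, is an element $X\in M_R(\mathcal O[\partial])$ lying in every $B_c$. After scaling, its symbol is $t^\ell$ for some $\ell$ in the stated range. Put $T=(X+X^\dagger)/2$. It has the same symbol and also lies in every $B_c$.

Membership in $B_c$ at the finite points shows that $T$ has polynomial coefficients and no boundary terms there. At infinite endpoints the boundary terms vanish by exponential decay. Membership in $B_\infty$ shows that $T$ preserves $x^NO^R$, and hence $\mathcal P_N$.

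By Lemma 1(i), $T$ is a commuting operator. Its order is at most $2\mu+16R^2\mu^2$, independently of $N$ and $\Omega$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Write $\Pi_n$ for the scalar polynomials of degree at most $n$.

### 5.1. A prolate weight that is not bispectral

In the coordinates $(f_1+xf_2,\ f_2)$ the weight becomes the identity, and $\mathcal P_n$ becomes
$$U_n=(\Pi_n\oplus\Pi_{n-1})+\mathbb C\,(x^{n+1},x^n).$$

**The commuting operator.** Put $m=N+1$ and $\rho=(x^2-1)(x-\Omega)$. In the new coordinates define
$$T=\begin{pmatrix}\dfrac{\partial\rho\partial-m(m+2)x+m(m+1)\Omega}{2m+1}&-1\\[3mm]-1&\dfrac{\partial\rho\partial-m(m-2)x+m(m-1)\Omega}{2m-1}\end{pmatrix}. \tag{7}$$
It is nondegenerate. It is symmetric for both forms because $\rho$ vanishes at $\pm1$ and $\Omega$.

We have $\partial\rho\partial\,x^n=n(n+2)x^{n+1}-n(n+1)\Omega x^n+\cdots$. So, modulo $\Pi_{m-1}\oplus\Pi_{m-2}$,
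$$T(x^{m-1},0)\equiv-(x^m,x^{m-1}),\qquad T(x^m,x^{m-1})\equiv0,$$
and $T(x^j,0)\equiv T(0,x^j)\equiv0$ for $j\le m-2$. Thus $TU_N\subset U_N$, and Lemma 1(i) applies.

**A symmetry of Legendre expansions.** Let $P_n$ be the Legendre polynomials. Suppose a scalar differential operator $X$ with polynomial coefficients satisfies $XP_n=\sum_jc_j(n)P_{n+j}$ for large $n$, with finitely many rational functions $c_j$. Then
$$c_{-j}(n)=c_j(-n-1). \tag{8}$$
To see this, use Legendre's equation and the relations
$$(n+1)P_{n+1}=(n+1)xP_n+(x^2-1)P_n',\qquad nP_{n-1}=nxP_n-(x^2-1)P_n'$$
to write both sides as $\alpha P_n+\beta P_n'$, with $\alpha,\beta$ rational in $(n,x)$. Since $P_n'/P_n$ has $n$ poles, the coefficients on the two sides agree identically. The substitution $n\mapsto-n-1$ preserves Legendre's equation and exchanges the two relations. It therefore gives $XP_n=\sum_jc_j(-n-1)P_{n-j}$, which proves (8).

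**Failure of bispectrality.** Let $p_n$ be the monic Legendre polynomials, and put $\beta_n=\|p_n\|^2/\|p_{n-1}\|^2=n^2/(4n^2-1)$. The space $U_n\ominus U_{n-1}$ has the basis
$$A_n=(p_{n+1},p_n),\qquad B_n=(p_n,-\beta_np_{n-1}).$$
Suppose a differential operator $D$ preserves all these spaces. It has polynomial coefficients, and comparison of leading coefficients shows that its matrix in the basis $A_n,B_n$ is rational in $n$. We have
$$(p_n,0)=\frac{\beta_nA_{n-1}+B_n}{1+\beta_n},\qquad(0,p_{n-1})=\frac{A_{n-1}-B_n}{1+\beta_n},$$
so (8) applies to each entry of $D$. Take $n$ large.

The second component of $D(p_n,0)$ can involve only $p_{n-2},p_{n-1},p_n$. By (8), it involves only $p_n$. The absence of $p_{n-2}$ gives $DA_{n-1}=\alpha(n-1)A_{n-1}$ for a rational function $\alpha$.

Likewise, the first component of $D(0,p_{n-1})$ cannot involve $p_{n+1}$, so $B_n$ is an eigenvector. The absence of $p_{n-1}$ from the second component of $D(p_n,0)$ shows that its eigenvalue is also $\alpha(n-1)$. Hence
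$$D(p_n,0)=\alpha(n-1)(p_n,0),\qquad D(0,p_n)=\alpha(n)(0,p_n).$$
Applying (8) to the two diagonal entries gives $\alpha(n-1)=\alpha(-n-2)=\alpha(n+1)$. A periodic rational function is constant, so $D$ is scalar. ∎

### 5.2. The example of Grünbaum, Pacharoni and Zurrián

This weight is bispectral [GPZ, §4.5]. In the coordinates $(f_1,\ xf_1+f_2)$ it becomes $\operatorname{diag}(e^{-x^2+2x},e^{-x^2-2x})$, and $\mathcal P_N$ becomes
$$U=(\Pi_{N-1}\oplus\Pi_N)+\mathbb C\,(x^N,x^{N+1}).$$

Let $T$ be a commuting operator of order at most $N$. By Lemma 1, it has polynomial coefficients. Since $e^{4x}$ is not rational, $T^\dagger=T$ forces $T=\operatorname{diag}(T_1,T_2)$. Intersecting $U$ with each summand, and projecting onto it, shows that $T_1$ preserves $\Pi_{N-1}$ and $\Pi_N$, while $T_2$ preserves $\Pi_N$ and $\Pi_{N+1}$.

Let $X$ be either $T_i$, so that it preserves $\Pi_{M-1}$ and $\Pi_M$ for some $M\ge N$. Suppose $X$ has order $k\ge1$ and leading coefficient $F$. Let $B$ be its total degree in $x$ and $\partial$.

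By Perron's theorem (see [M]), $Xf=0$ has at least $k-\operatorname{ord}_\Omega F$ independent solutions holomorphic at $\Omega$. They span an isotropic subspace, because the boundary form vanishes at $\Omega$. So $\operatorname{ord}_\Omega F\ge k/2$, and therefore
$$B\ge3k/2 .$$

Translate $x$ so that the scalar weight is proportional to $e^{-x^2}$. Then $\partial$ and $\partial^\dagger=2x-\partial$ are the Hermite ladder operators, and there are polynomials $\chi_j$ with
$$X=\chi_0(\partial^\dagger\partial)+\sum_{j\ge1}\Big((\partial^\dagger)^j\chi_j(\partial^\dagger\partial)+\chi_j(\partial^\dagger\partial)\,\partial^j\Big).$$
As in Lemma 1, $X$ raises degrees by at most $k\le M$, so only $j\le M$ occur. For $j\ge1$, invariance of $\Pi_{M-1}$ and $\Pi_M$ makes $\chi_j$ vanish at the $j+1$ points $2n$ with $M-j\le n\le M$.

Consequently, every term of top degree $B=j+2\deg\chi_j$ has $\deg\chi_j>B/3$; for $j=0$ this is immediate. The top homogeneous symbol of $X$ is thus divisible by $(\xi(2x-\xi))^l$ for some $l>B/3$. This gives
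$$k\ge2l>2B/3\ge k,$$
a contradiction.

So $T_1$ and $T_2$ have order zero, and they are constants because they preserve $\Pi_N$. They are equal because $T(x^N,x^{N+1})\in U$. ∎
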